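\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} #2.\par\smallskip}

\title[Type II blow up for the Cahn--Hilliard equation]{Type II blow up dynamics for the energy critical Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that type II blow up occurs for the unstable Cahn--Hilliard equation
$$\pa_tu=-\Delta\big(\Delta u+|u|^{\frac4{n-2}}u\big),\qquad x\in\RR^n,$$
in every dimension $3\le n\le 9$. The data are radial, smooth, compactly supported, and as close as one wishes to the ground state in the energy space. The solution concentrates one bubble, at the scale $(T-t)^{2/(n-2)}$ for $n\le5$, $(T-t)^{1/2}/|\log(T-t)|$ for $n=6$, and $(T-t)^{2/(10-n)}$ for $n\ge7$. The range of dimensions is optimal: for $n\ge10$, no radial solution concentrates a single bubble in finite time. The proof couples a flux identity for the scaling mode with a monotonicity formula two derivatives above the energy.
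\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $n\ge3$ and
$$\ga=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad f(u)=|u|^{p-1}u.$$
The energy critical unstable Cahn--Hilliard equation is
\begin{equation}\label{CH}
\pa_tu=\Delta\mu,\qquad \mu=-\Delta u-f(u),\qquad u|_{t=0}=u_0,\qquad x\in\RR^n.
\end{equation}
It is the mass conserving gradient flow, in the $\dot H^{-1}$ metric, of
$$E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1},\qquad\text{and}\qquad \frac{d}{dt}E(u)=-\int|\nabla\mu|^2.$$
Set $v_\la(x)=\la^{-\ga}v(x/\la)$. The map $u(t)\mapsto u(t/\la^4)_\la$ preserves both the equation and the energy. It generates a family of steady states $W_\la$ from the Aubin--Talenti ground state
$$W(x)=\Big(1+\frac{|x|^2}{n(n-2)}\Big)^{-\ga}.$$

Data in $\dot H^1\cap L^\infty$ have a unique maximal solution on an interval $[0,T)$, see Appendix \ref{appA}. When $T<\infty$, the blow up is of \emph{type I} if $\|u(t)\|_{L^\infty}$ is bounded by a multiple of the self similar rate $(T-t)^{-\ga/4}$, and of \emph{type II} otherwise.

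\subsection{Type II singularities}

Cahn--Hilliard equations with a destabilizing nonlinearity have been known to blow up since the work of Elliott and Zheng \cite{EZ}. Self similar singularities were studied by Bernoff and Bertozzi \cite{BB} for a model of solidification, and by Evans, Galaktionov and Williams \cite{EGW} for pure powers. \'Alvarez-Caudevilla and Galaktionov \cite{ACG} then used formal matched asymptotics to propose type II patterns built on the steady states of the equation; see also \cite{Gal} for the nonconservative fourth order problem. To our knowledge, the existence of a type II solution of \eqref{CH} has remained open in every dimension.

Much more is known for the $L^2$ gradient flow $\pa_tu=\Delta u+f(u)$ of the same energy. Type II blow up was predicted by Filippas, Herrero and Vel\'azquez \cite{FHV}. It was constructed by Schweyer \cite{Sch} for $n=4$, and then in \cite{PMW}, \cite{PMWZZ} and \cite{Ha} for $n=5$, $n=3$ and $n=6$ respectively. For $n\ge7$ it was excluded near $W$ by Collot, Merle and Rapha\"el \cite{CMR} and for positive solutions by Wang and Wei \cite{WW}; see \cite{High} for recent progress in high dimensions. None of this applies to \eqref{CH}, which has no maximum principle and whose linearization is symmetric only for a nonlocal scalar product. The rates and the critical dimension turn out to be different.

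\subsection{Statement of the results}

We determine the dimensions in which a radial solution of \eqref{CH} can concentrate one ground state in finite time, and we obtain a sharp rate in each of them.

\begin{theorem}[Type II blow up for $3\le n\le9$]\label{thm1}
Let $3\le n\le 9$. Every $\dot H^1$ neighbourhood of $W$ contains a radial $u_0\in\mathcal C^\infty_c(\RR^n)$ whose solution blows up at a finite time $T$, in the following way.

\noindent{\em (i) Concentration of one bubble:} there are $u^*\in\dot H^1$ and $\la\in\mathcal C^1([0,T),(0,\infty))$ with
$$\|\nabla(u(t)-W_{\la(t)}-u^*)\|_{L^2}\lesssim\sqrt{T-t}.$$
{\em (ii) Sharp rate:} for some $c(u_0)>0$, as $t\to T$,
\begin{equation}\label{rates}
\la(t)=c(u_0)(1+o(1))\times\begin{cases}(T-t)^{\frac2{n-2}}&\text{if }n=3,4,5,\\[1mm] \dfrac{(T-t)^{\frac12}}{|\log(T-t)|}&\text{if }n=6,\\[3mm] (T-t)^{\frac2{10-n}}&\text{if }n=7,8,9.\end{cases}
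\end{equation}
{\em (iii) Type II:} $\|u(t)\|_{L^\infty}$ is comparable to $\la(t)^{-\ga}$ as $t\to T$. In particular $(T-t)^{\ga/4}\|u(t)\|_{L^\infty}\to\infty$.
\end{theorem}

\begin{theorem}[No single bubble blow up for $n\ge10$]\label{thm2}
Let $n\ge10$, and let $u$ be a radial solution of \eqref{CH} with $u_0\in\dot H^1\cap L^\infty$ and $T<\infty$. There is no continuous function $\la(t)>0$ such that $\la(t)\to0$ and $u(t)-W_{\la(t)}$ converges in $\dot H^1$ as $t\to T$.
\end{theorem}

\noindent{\it Comments on the results:}

\smallskip
{\it 1. The three regimes.} The following heuristic explains \eqref{rates}. From far away, $W_\la$ is the Newtonian potential of a point mass $a=c_0\la^\ga$. A change of $a$ emits radiation, and matching this radiation with the bubble leads roughly to
$$\int_0^t\frac{a_t(s)\,ds}{(t-s+\la^4)^{\ga/2}}\simeq\text{a function that is regular at }T.$$
For $n\le5$ this is an Abel equation, and $a$ vanishes linearly. For $n\ge7$ the integral concentrates at $s=t$, and $\la^{(10-n)/2}$ vanishes linearly, which requires $n<10$. Dimension six is the logarithmic transition.

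\smallskip
{\it 2. On the method.} We obtain the law of $\la$ from a flux computation against a truncated scaling mode, and we control the radiation by a Lyapunov functional above scaling. This scheme is due to Rapha\"el and Rodnianski \cite{RR} and, for parabolic problems, to Rapha\"el and Schweyer \cite{RS}. Since $f$ is not $\mathcal C^2$ for $n\ge6$, we do not expand the profile to high order. We truncate with the biharmonic heat semigroup and evaluate the flux by Duhamel's formula. Nonlocal modulation equations of the kind that result appear in \cite{BHK,DPW} with a logarithmic kernel and in \cite{PMWZZ} with an Abel kernel. For $n=6$, the mass $a$ obeys the same law as the scale of the harmonic map heat flow in \cite{BHK,RS}. The unstable mode is removed by a shooting argument as in \cite{CMM,Sch}.

\smallskip
{\it 3. Scope.} Both theorems concern radial solutions and one bubble. We do not classify the possible rates for $n\le9$, and we do not address singularities with several bubbles or unbounded energy.

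\medskip
\noindent{\bf Notations:} We write $r=|x|$, $\Lambda=\ga+x\cdot\nabla$ and
$$\sigma=|2-\ga|=\tfrac12|n-6|.$$
Note that $p\ga=\ga+2$. The $L^2$ pairing and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_{-1}$ is the $\dot H^{-1}$ norm. We write $A\approx B$ for $A\lesssim B\lesssim A$. The radial cut off $\chi\in\mathcal C_c^\infty(r<2)$ equals $1$ for $r\le1$. Radial functions satisfy $|v|\lesssim r^{-\ga}\|\nabla v\|$.

We fix $\nu>0$ small depending only on $n$. For $0<x\le1$, the symbol $x^{s-}$ stands for $x^{s-C(n)\nu}$. The letter $\kappa$ denotes a small positive exponent depending only on $n$, which may decrease from line to line.

Let $G$ be the fundamental solution of $-\Delta$, let $S_z=e^{-z\Delta^2}$, and let $K_z=z^{-n/4}K_1(z^{-1/4}\cdot)$ be its kernel, which is a Schwartz function. For some $c_1>0$ and all $0\le k<n$,
\begin{equation}\label{kernel}
(G,K_z)=c_1z^{-\ga/2},\qquad |\nabla^jK_z|*r^{-k}\lesssim z^{-j/4}(r^4+z)^{-k/4}.
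\end{equation}

\section{The ground state and its tail}

\subsection{The linearized operator}

Let $H=-\Delta-f'(W)$ and $H_\la=-\Delta-f'(W_\la)$. On radial $\dot H^1$ functions, the form $(Hv,v)$ has Morse index one and kernel $\RR\Lambda W$, see \cite{BE}. We fix a radial $\varphi\in\mathcal C_c^\infty(r<1)$ with $(\varphi,\Lambda W)\ne0$. The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}[Linear estimates]\label{linear}
{\em (i)} There are $e_0>0$ and a radial Schwartz function $\psi\neq0$ with $H\Delta\psi=e_0\psi$ and $(\psi,\Lambda W)=0$. Every radial $v\in\dot H^1$ satisfies
\begin{equation}\label{coerc}
(H_\la v,v)\ge c\|\nabla v\|^2-C\la^{-4}\big[(v,\psi_\la)^2+(v,\varphi_\la)^2\big].
\end{equation}
{\em (ii)} Let $\theta>0$, $\theta\ne\ga$, and let $v\in\dot H^1$ be radial with $(v,\varphi_\la)=0$. If $|H_\la v|\le r^{-\ga-2}(r+\la)^\theta$, then $|v|\le C_\theta\, r^{-\ga}(r+\la)^\theta$.
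\end{lemma}

\subsection{Asymptotics of the scaling mode}

We parametrize the ground states by the mass of their source:
$$a=\int W_\la^p=c_0\la^\ga,\qquad Z=Z^\la=\frac{\pa W_\la}{\pa a}=-\frac{(\Lambda W)_\la}{\ga a}.$$
Then $H_\la Z=0$, and the formula for $W$ gives
\begin{equation}\label{Zbound}
|Z|\lesssim(r+\la)^{2-n},\qquad |Z-G|\lesssim\la^2r^{-n}\quad\text{for }r\ge\la.
\end{equation}
Moreover $-\Delta Z=\la^{-n}\rho(\cdot/\la)$, where $\rho$ is radial, $\int\rho=1$ and $|\nabla^j\rho|\lesssim(1+r)^{-n-2-j}$. Hence $\hat\rho$ is real, bounded and rapidly decaying, and
\begin{equation}\label{Zfourier}
\hat Z(\xi)=|\xi|^{-2}\hat\rho(\la\xi),\qquad|\hat\rho(\xi)-1|\lesssim|\xi|^{2-\nu}.
\end{equation}

\subsection{Localization of the tail}

The natural test function for the scaling mode is $(-\Delta)^{-1}Z$, which decays too slowly. For $R\ge\la$ we replace it by
$$\Psi=-\int_0^{R^4}S_z\Delta Z\,dz,\qquad\text{so that}\quad-\Delta\Psi=Z-S_{R^4}Z,$$
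and we set $m=m(\la,R)=(Z,\Psi)$.

\begin{lemma}[Size of the localized tail]\label{tail}
For $R\ge\la$,
$$\begin{array}{lll}
n\le5:&m\approx R^{2\sigma},&\|Z-S_{R^4}Z\|_{-1}\lesssim R^\sigma,\\
n=6:&m=c_1\log(R^4/\la^4)+O(1),&\\
n\ge7:&m\approx\la^{-2\sigma},&\|S_{R^4}Z\|_{-1}\lesssim R^{-\sigma}.
\end{array}$$
For $n\ge7$, more precisely, $\la^{2\sigma}m=m_0+O((\la/R)^{2\sigma})$ with $m_0>0$. Finally,
$$\|\Psi\|_{-1}\lesssim R^{4-\ga}\ \text{ if }n\le9,\qquad\|\Psi\|_{-1}\lesssim\la^{4-\ga}\sqrt{\log(2R/\la)}\ \text{ if }n\ge10.$$
\end{lemma}

\begin{proof}
We have $\hat\Psi=\hat\rho(\la\xi)(1-e^{-R^4|\xi|^4})|\xi|^{-4}$ and
$$m=(2\pi)^{-n}\int\hat\rho(\la\xi)^2\big(1-e^{-R^4|\xi|^4}\big)\frac{d\xi}{|\xi|^6}.$$
All the bounds follow from Plancherel's formula, after splitting the integrals at $|\xi|=R^{-1}$ and $|\xi|=\la^{-1}$. For $n=6$, the coefficient of $\log(R/\la)$ is $(2\pi)^{-6}|\mathbb S^5|$, while $c_1=(2\pi)^{-6}\int|\xi|^{-2}e^{-|\xi|^4}d\xi=\frac14(2\pi)^{-6}|\mathbb S^5|$.
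\end{proof}

\section{The flow near a concentrated bubble}\label{secflow}

In this section $n\ge3$ is arbitrary. We consider a radial solution with $\mu\in\dot H^1$, on a time interval where
\begin{equation}\label{decomp}
u=W_{\la(t)}+\e,\qquad(\e,\varphi_\la)=0,\qquad\|\nabla\e\|\le C_0,
\end{equation}
with $\la$ of class $\mathcal C^1$, and where
\begin{equation}\label{small}
r^\ga|\e|\le\delta\quad\text{for all }r\text{ if }n\le9,\quad\text{and for }r\le1\text{ if }n\ge10.
\end{equation}
Here $\delta$ is small depending only on $n$, and $\la$ is small depending on $\delta$ and $C_0$. Implicit constants may depend on $C_0$, except those multiplying $\delta'=\delta^{\min(1,p-1)}$.

\subsection{Equation for the radiation}

Let
$$F=f(u)-f(W_\la),\qquad N=F-f'(W_\la)\e,\qquad V=f'(u)-f'(W_\la).$$
Then $\mu=-\Delta\e-F=H_\la\e-N$ and $\|\mu\|_{-1}\lesssim1$. The radiation solves
\begin{equation}\label{eqe}
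\pa_t\e+\Delta^2\e=-a_tZ-\Delta F.
\end{equation}
We shall use the quantities
$$\alpha=\frac{\la_t}\la,\qquad h=\pa_t\e,\qquad g=\|\nabla h\|,\qquad\D=1+\|\nabla\mu\|^2,\qquad b=\la^2\sqrt\D,$$
so that $\pa_tu=a_tZ+h=-\alpha(\Lambda W)_\la+h$. The unstable mode is measured by
$$\zeta=\la^{-4}(\e,\psi_\la),\qquad\beta=(\pa_tu,\psi_\la)=(h,\psi_\la).$$
Note that $|\beta|\lesssim\sqrt\D$. The nonlinear terms obey the elementary bound
\begin{equation}\label{VN}
|V|+\frac{|N|}{|\e|}\lesssim\begin{cases}W_\la^{p-2}|\e|+|\e|^{p-1}&\text{if }n\le5,\\ \min\{W_\la^{p-2}|\e|,\,|\e|^{p-1}\}&\text{if }n\ge6,\end{cases}
\end{equation}
and the right hand side is $\lesssim(\delta'+\mathbf 1_{n\ge10}\mathbf 1_{r\ge1})r^{-2}$.

\begin{lemma}[Pointwise control]\label{pointwise}
Fix $\theta>0$ with $\theta\ne\ga$. If $|\mu|\le A\,r^{-\ga-2}(r+\la)^\theta$, then $|\e|\lesssim(A+1)r^{-\ga}(r+\la)^\theta$. In particular
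\begin{equation}\label{eb}
|\e|\lesssim r^{-\ga}\min\big\{1,\,b(1+r/\la)^{2+\nu}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The number $A'=\sup r^\ga(r+\la)^{-\theta}|\e|$ is finite. Lemma \ref{linear}(ii) applied to $H_\la\e=\mu+N$ gives $A'\lesssim A+\delta'A'+1$, and the middle term is absorbed. Only finitely many values of $\theta$ will be used, so one $\delta$ serves for all. For \eqref{eb}, use $|\mu|\lesssim\sqrt\D\,r^{-\ga}$ and take $\theta=2+\nu$, $A\approx\sqrt\D\la^{-\nu}$.
\end{proof}

\subsection{Modulation equations}

\begin{lemma}[Modulation and flux identity]\label{modulation}
We have
\begin{equation}\label{rough}
\la^4|\alpha|\lesssim\min\{1,b\},\qquad|(h,\varphi_\la)|\lesssim\la^2b|\alpha|.
\end{equation}
For almost every $t$ and every $R\ge\la$,
\begin{equation}\label{flux}
m\,a_t+(h,\Psi)=-(\mu,Z-S_{R^4}Z)=(N,Z)+(\mu,S_{R^4}Z).
\end{equation}
If $b\le1$, then
\begin{equation}\label{unstable}
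|\la^4\zeta_t-\beta|+|\beta-e_0\zeta|\lesssim\sqrt\D\,b^{\min(1,p-1)}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the orthogonality condition gives
$$(h,\varphi_\la)=\alpha(\e,(\Lambda\varphi)_\la)=O(\la^2|\alpha|\min\{\delta,b\}).$$
Since $(\Lambda W,\varphi)\neq0$, it follows that $\la^2|\alpha|\lesssim|(\pa_tu,\varphi_\la)|=|(\mu,\Delta\varphi_\la)|\lesssim\min\{\la^{-2},\sqrt\D\}$. This is \eqref{rough}.

For \eqref{flux}, pair $a_tZ+h=\Delta\mu$ with $\Psi$, and note that $H_\la Z=0$ gives $(\mu,Z)=-(N,Z)$.

By \eqref{eb}, $\la^4\zeta_t=\beta+O(\la^2|\alpha|b)$. Moreover $\beta=(\mu,\Delta\psi_\la)=e_0\zeta-(N,\Delta\psi_\la)$, and the last term is $O(\la^{-2}b^{\min(2,p)})$ by \eqref{VN} and \eqref{eb}. This proves \eqref{unstable}.
\end{proof}

\subsection{The monotonicity formula}

\begin{proposition}[Monotonicity at the $\dot H^3$ level]\label{lyap}
There are $M\ge1$ and $c>0$, depending only on $n$, such that for $b\le1$ and $L\in\{M,2M\}$,
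\begin{equation}\label{mono}
\frac d{dt}\big(\D-L\beta^2\big)+cg^2+\frac{\beta^2}{\la^4}\lesssim\D+\alpha^2\big(b+b^{\ga-\nu}\big).
\end{equation}
\end{proposition}

\begin{proof}
\step1{The potential against the scaling mode}
We claim that
\begin{equation}\label{VW}
\|VW_\la\|_{L^{2n/(n+2)}}^2+\int|V|W_\la^2\lesssim b+b^{\ga-\nu}.
\end{equation}
Both terms are scale invariant, so we compute in the variable $y=r/\la$. Let $y_*=b^{-1/(2+\nu)}$ be the radius at which the two bounds in \eqref{eb} meet. Integrating \eqref{eb} on either side of $y_*$ gives
$$\|W^{p-1}\e\|_{L^{2n/(n+2)}}\lesssim y_*^{-2},\qquad\int W^p|\e|\lesssim b.$$
For $n\le5$ we have $2(p-1)>\ga$ and $p>2$, and in the same way
$$\|W|\e|^{p-1}\|_{L^{2n/(n+2)}}\lesssim y_*^{-\ga},\qquad\int W^2|\e|^{p-1}\lesssim b+y_*^{-2\ga}.$$
Since $y_*^{-4}\le b$ and $y_*^{-2\ga}\le b^{\ga-\nu}$ in the latter case, \eqref{VW} follows from \eqref{VN}.

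\step2{Energy identity}
The function $v=\pa_tu$ solves $\pa_tv=\Delta(H_\la v-Vv)$, and $\D=1+\|v\|_{-1}^2$. Because $H_\la Z=0$,
\begin{equation}\label{Dt}
\tfrac12\D_t=-(H_\la v,v)+(Vv,v)=-(H_\la h,h)+(Vv,v).
\end{equation}
From \eqref{coerc} and \eqref{rough},
$$(H_\la h,h)\ge cg^2-C\la^{-4}\beta^2-O(b^2\alpha^2).$$
Hardy's inequality gives $|(Vh,h)|\lesssim\delta'g^2+\mathbf 1_{n\ge10}\|h\|^2$. If $n\ge10$, then $\Lambda W\in\dot H^{-1}$, so that $\|h\|_{-1}\lesssim\sqrt\D+\la^2|\alpha|\lesssim\sqrt\D$ and $\|h\|^2\lesssim g\sqrt\D$. The remaining terms of $(Vv,v)$ contain $\alpha(\Lambda W)_\la$. They are estimated by $|\Lambda W|\lesssim W$, the Sobolev inequality and \eqref{VW}. After Young's inequality,
\begin{equation}\label{Dt2}
\D_t+cg^2-C\la^{-4}\beta^2\lesssim\D+\alpha^2(b+b^{\ga-\nu}),
\end{equation}
where $c$ and $C$ depend only on $n$.

\step3{The unstable mode}
We compute
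$$\beta_t=e_0\la^{-4}\beta-(Vv,\Delta\psi_\la)-\alpha(v,(\Lambda\psi)_\la).$$
By \eqref{VN}, \eqref{eb} and the decay of $\psi$, the last two terms are $O(\la^{-2}(\delta'g+b|\alpha|))$. Hence
$$(\beta^2)_t\ge e_0\la^{-4}\beta^2-O(\delta'^2g^2+b^2\alpha^2).$$
Choose $M\ge1$ with $Me_0\ge C+1$, and subtract $L$ times this inequality from \eqref{Dt2}. For $\delta$ small this gives \eqref{mono}.
\end{proof}

\section{The trapped regime}\label{sectrap}

Throughout this section $3\le n\le9$, so that $\sigma<2$.

\subsection{Setting the bootstrap}

For $n\le5$, let $\Xi$ be the solution of $\Delta^2\Xi=G$ that is a multiple of $r^3$, $r^2\log r$ or $r$, for $n=3$, $4$ or $5$ respectively. Fix $\eta>0$ small and set
$$\e^*=\eta\chi\Xi\quad\text{if }n\le5,\qquad\e^*=-\eta\chi\quad\text{if }n\ge6.$$
Pick a radial $\phi\in\mathcal C_c^\infty$ with $(\phi,\varphi)=0$ and $(\phi,\psi)=1$. For $\la_0>0$ small, consider the $\mathcal C_c^\infty$ data
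\begin{equation}\label{data}
u_0=\chi W_{\la_0}+\big(1-\chi(\cdot/\la_0)\big)\e^*+s_1\la_0^2\phi_{\la_0}.
\end{equation}
They satisfy \eqref{decomp} with $\la(0)=\la_0$, and $\zeta(0)=s_1+s_0$, where $s_0=O(1)$ does not depend on $s_1$. We let $s_1$ range over the interval $I$ on which $|\zeta(0)|\le1$. Then
\begin{equation}\label{e0}
\e(0)=\e^*-(1-\chi)W_{\la_0}+\e_1,\qquad\|\nabla\e_1\|\lesssim\la_0^2.
\end{equation}

We also have $\D(0)\lesssim1$, uniformly in $\la_0$ and $s_1$. Indeed,
$$\nabla\mu=-\nabla\Delta\e-f'(u)\nabla\e-V\nabla W_\la,$$
and by inspection of \eqref{data} the functions $(r+\la_0)^{j-3}\nabla^j\e(0)$, $0\le j\le3$, are bounded in $L^2$, except for $(n,j)=(6,0)$. This exception concerns only the last term, and for $n=6$ we have $|V|\lesssim|\e(0)|\lesssim1$.

The implicit function theorem continues the decomposition \eqref{decomp} as long as $\|\nabla\e\|$ is small. Given a time $t_*$, we set
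$$T_*=t_*+\la(t_*)^{2-\sigma},\qquad\tau(t)=T_*-t,\qquad\ell(t)=|\log\tau(t)|,\qquad\ell_0=\ell(0).$$
Let $B$ be a large constant. The solution is \emph{trapped up to $t_*$} if $T_*\le\frac1{10}$ and, on $[0,t_*]$, we have $|\zeta|\le1$ and
\begin{equation}\label{boot}
\|\nabla\e\|\le\sqrt\eta,\qquad\D+\int_0^tg^2\le B,\qquad\tau\ell^{-4}\le\la^{2-\sigma}\le\tau\ell^4.
\end{equation}
We also allow the limiting case $t_*=T_*=T$, where these bounds hold on $[0,T)$ and $\la(T)=0$.

Below, $o(1)$ refers to $\la_0\to0$ with $\eta$ and $B$ fixed, uniformly in $s_1$ and $t_*$. Implicit constants may depend on $\eta$ and $B$, but constants written $c,C$ do not depend on $B$. The last bound of \eqref{boot} at $t=0$ gives $T_*=o(1)$. Thus $\la$ and $b$ are $o(1)$, and Section \ref{secflow} applies with $C_0=1$.

\begin{proposition}[Bootstrap]\label{bootstrap}
Let $\eta$ be small, $B$ large, and then $\la_0$ small. A solution trapped up to $t_*$ satisfies on $[0,t_*]$
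$$\|\nabla\e\|\le\tfrac12\sqrt\eta,\qquad\D+\int_0^tg^2\le\frac B2,\qquad\tau\ell^{-3}\le\la^{2-\sigma}\le\tau\ell^3.$$
\end{proposition}

We prove this in Section \ref{secclose}. In the rest of the present section, the solution is assumed to be trapped.

\subsection{Bounds on the source terms}

Here $\mu$ is bounded in $\dot H^1\cap\dot H^{-1}\subset H^1$. The radial Sobolev inequalities give $|\mu|\lesssim\min\{r^{-\ga},r^{-\ga-1/2}\}\le r^{-\ga-\nu}$. Lemma \ref{pointwise} with $\theta=2-\nu$ and \eqref{rough} therefore yield
\begin{equation}\label{etrap}
|\e|\lesssim r^{-\ga}\min\{1,(r+\la)^{2-\nu}\},\qquad|a_t|\lesssim\la^{\ga-2}.
\end{equation}

\begin{lemma}[Source terms]\label{source}
Let $k_0=\frac{31}{10}$ if $n\le5$ and $k_0=\frac14$ if $n\ge6$. Then
\begin{equation}\label{Fbound}
W_\la^{p-1}|\e|\lesssim\la^{2-}r^{-\ga-2},\qquad|F|\lesssim\la^{2-}r^{-\ga-2}+r^{k_0-2}.
\end{equation}
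If $n\ge6$, there is a function $N_1\ge0$ such that
\begin{equation}\label{Nbound}
|N|\lesssim\min\{r^{-7/4},r^{-\ga-2}\}+N_1,\qquad\int N_1\,(r+\la)^{2-n}dx\lesssim\tau^\kappa.
\end{equation}
\end{lemma}

\begin{proof}
\step1{Dimensions $n\le8$}
In every dimension, \eqref{etrap} gives the first bound of \eqref{Fbound}, together with
$$|\e|^p\lesssim\la^{2p-}r^{-\ga-2}\ \text{ for }r\le\la,\qquad|\e|^p\lesssim r^{-\ga-2}\min\{1,r^{2p-p\nu}\}\ \text{ for }r\ge\la.$$
Also $|F|\lesssim W_\la^{p-1}|\e|+|\e|^p$. For $n\le8$ we have $2p-\ga>k_0$, and \eqref{Fbound} follows. For $6\le n\le8$ we have $|N|\lesssim|\e|^p$, and we take $N_1=|\e|^p\mathbf 1_{r\le\la}$. The integral in \eqref{Nbound} is then $O(\la^{2p-\ga-})$.

\step2{Dimension $n=9$}
Now $\ga=\frac72$ and $p=\frac{11}7$, and Step 1 only gives $|F|\lesssim\la^{2-}r^{-11/2}+r^{-12/5}$. We insert this bound into Duhamel's formula for \eqref{eqe}. With $z=t-s$, the estimates \eqref{kernel}, \eqref{e0} and \eqref{etrap} give
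\begin{multline*}
|\e(t,x)|\lesssim1+\frac{\la_0^2}{(r^4+t)^{7/8}}\\
+\int_0^t\Big[\frac{\la(s)^{3/2}}{(r^4+z)^{7/4}}+\frac{\la(s)^{2-}}{z^{1/2}(r^4+z)^{11/8}}+\frac1{z^{1/2}(r^4+z)^{3/5}}\Big]ds.
\end{multline*}
By \eqref{boot}, $\la(s)\lesssim\la(t)^{1-}+z^{2-}$ for $0\le s\le t$. Hence, for $\la=\la(t)\le r\le1$,
$$|\e|\lesssim r^{-2/5}+\la^{3/2-}r^{-3}.$$
In this range $|\e|^p\lesssim r^{-7/4}+\la^2r^{-11/2}$, which proves \eqref{Fbound}.

Let $\e_2$ equal $\la^{2-}r^{-7/2}$ for $r\le\la$, $\la^{3/2-}r^{-3}$ for $\la\le r\le1$, and $0$ for $r>1$. By \eqref{VN}, the first part of \eqref{Nbound} holds with $N_1=W_\la^{p-2}\e_2^2$. Since $(r+\la)^{2-n}\approx\la^{-\ga}W_\la$, the integral in \eqref{Nbound} is comparable to $\la^{-\ga}\int W_\la^{p-1}\e_2^2\lesssim\la^{1/2-}$.
\end{proof}

\subsection{Computation of the flux}

We shall evaluate \eqref{flux} at a radius $R=R(t)$ and with a precision $q$, defined by
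$$R=\la,\quad q=\frac\sigma2\quad\text{if }n\le5;\qquad R=\la^{1/2}\ell^{-10},\quad q=0\quad\text{if }n\ge6.$$
From \eqref{boot} we get $\la^4\le R^4\le\tau$ and
\begin{equation}\label{Rprop}
\la^{2-}R^{-\ga}+\la^{2-}\tau^{-\ga/4}\lesssim\tau^{q+\kappa},\qquad R^{4-\ga}\le\tau^{1/2}\ell^{-3}\ \text{ if }n\ge6.
\end{equation}
Indeed, $\la^2R^{-\ga}\lesssim\tau^{\sigma/\ga-}$ with $\ga<2$ when $n\le5$, and $\la^2R^{-\ga}\lesssim\la^{2-\ga/2-}$ with $\ga<4$ when $n\ge6$.

Call a function of $t$ \emph{negligible} if it equals $c_*+O(\tau^{q+\kappa})$ for a constant $c_*=O(T_*^{q+\kappa})$. The next lemma produces such functions.

\begin{lemma}[Memory integrals]\label{memory}
Let $\omega\ge0$, $\omega'\ne0$ and $0<\kappa_1<\min\{1,\omega-\omega'\}$. Assume that for $0<z\le1$ and $j=0,1$,
$$|\pa_z^jk(s,z)|\lesssim\tau(s)^\omega z^{-1-j-\omega'}\big(1+\sqrt z\,g(s)\big).$$
Then there is a constant $k_*=O(T_*^{\kappa_1})$ such that
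$$\int_0^tk\big(s,t-s+R(t)^4\big)ds=k_*+O\big(\tau^{\kappa_1}+\tau^\omega R^{-4\omega'}\big).$$
\end{lemma}

\begin{proof}
By \eqref{boot} and Cauchy--Schwarz, $1+\sqrt z\,g$ has integral $O(z)$ over any time interval of length $O(z)$. This factor is therefore harmless in dyadic sums. Let $k_*=\int_0^{t_*}k(s,\tau(s))ds=O(T_*^{\omega-\omega'})$.

In the region $\tau(s)\ge2\tau(t)$, the arguments $t-s+R^4$ and $\tau(s)$ are comparable and differ by at most $\tau(t)$. There the two integrals differ by
$$O\Big(\tau\int_{2\tau}^{T_*}z^{\omega-\omega'-2}dz\Big)=O(\tau^{\kappa_1}).$$
The remaining region contributes $O(\tau^{\omega-\omega'})$ to $k_*$, and $O(\tau^{\omega-\omega'}+\tau^\omega R^{-4\omega'})$ to the other integral.
\end{proof}

\begin{lemma}[Nonlocal modulation equation]\label{nonlocal}
If $n\le5$, then
\begin{equation}\label{abel}
\int_0^t\big(a_t(s)+\eta\big)(t-s)^{q-1}ds\quad\text{is negligible.}
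\end{equation}
If $n\ge6$, there is a constant $y_*=-\eta+o(1)$ such that
\begin{equation}\label{volterra}
m\,a_t+\mathbf 1_{n=6}\,c_1\int_0^t\frac{a_t(s)\,ds}{t-s+R(t)^4}=y_*+O\big(\tau^\kappa+\tau^{1/2}\ell^{-3}g\big).
\end{equation}
\end{lemma}

\begin{proof}
We compute $Y(t)=(\e(t),K_{R^4})$ in two ways.

\step1{The value of $Y$ seen from the bubble}
If $n\le5$, then \eqref{etrap} gives $|Y|\lesssim\la^{2-}R^{-\ga}$, so $Y$ is negligible.

Let $n\ge6$. Since $(\mu,S_{R^4}G)=Y-(F,S_{R^4}G)$, the identity \eqref{flux} reads
$$m\,a_t=Y+(N,Z-S_{R^4}G)-(f'(W_\la)\e,S_{R^4}G)+(\mu,S_{R^4}(Z-G))-(h,\Psi).$$
The function $G-S_{R^4}G=-\Delta\int_0^{R^4}K_z\,dz$ decays rapidly for $r\ge R$. With \eqref{Zbound} this gives
$$|Z-S_{R^4}G|\lesssim(r+\la)^{2-n}\min\{1,R^2r^{-2}\},$$
so the term containing $N$ is $O(R^{1/4}+\tau^\kappa)$ by \eqref{Nbound}. The next two terms are $O(\la^{2-}R^{-\ga})$, by \eqref{Fbound} and \eqref{Zfourier} respectively. Lemma \ref{tail} and \eqref{Rprop} now give
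\begin{equation}\label{inner}
m\,a_t=Y+O(\tau^\kappa+\tau^{1/2}\ell^{-3}g).
\end{equation}

\step2{Duhamel's formula: the data}
From \eqref{eqe}, with $z=t-s+R(t)^4$,
\begin{equation}\label{duhamel}
Y=(\e(0),K_{t+R^4})-\int_0^t(F(s),\Delta K_z)\,ds-\int_0^ta_t(s)(Z^{\la(s)},K_z)\,ds.
\end{equation}
We split $\e(0)$ as in \eqref{e0}. We have $|\pa_z^j(\e_1,K_z)|\lesssim\la_0^2z^{-\ga/4-j}$, and $\la_0^2T_*^{-\ga/4}\lesssim T_*^{q+\kappa}$ by \eqref{Rprop}. For $t\ge T_*/2$ this gives
$$(\e_1,K_{t+R^4})=(\e_1,K_{T_*})+O(T_*^{q+\kappa-1}\tau).$$
For $t\le T_*/2$ we have $\tau\approx T_*$ and $\la_0\lesssim\la^{1-}$, and the same quantity is $O(\la^{2-}R^{-\ga})$. The contribution of $\e_1$ is thus negligible.

A function of polynomial growth supported in $r\ge1$ has a pairing with $K_z$ that is Lipschitz in $z\in[0,1]$ and vanishes at $z=0$. Such a contribution is negligible too. We may therefore replace $\e(0)$ by $-\eta$ if $n\ge6$, and by $\eta\Xi$ if $n\le5$. In the latter case $\pa_z(\Xi,K_z)=-(G,K_z)=-c_1z^{q-1}$ and $\Xi(0)=0$, and $R^{4q}=\la^{2\sigma}$ is negligible. Up to negligible terms, we obtain
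\begin{equation}\label{dataterm}
(\e(0),K_{t+R^4})=-\eta c_1t^q/q\ \text{ if }n\le5,\qquad(\e(0),K_{t+R^4})=-\eta\ \text{ if }n\ge6.
\end{equation}

\step3{The nonlinear source}
Split $F$ into two parts according to \eqref{Fbound}. Lemma \ref{memory} applies to them with
$$(\omega,\omega')=\Big(\frac2{2-\sigma}-,\ \frac\ga4\Big)\qquad\text{and}\qquad(\omega,\omega')=\Big(0,-\frac{k_0}4\Big).$$
In both cases $\omega-\omega'>q$. By \eqref{Rprop} and $R^4\le\tau$, the second term of \eqref{duhamel} is negligible.

\step4{The source $a_tZ$ for $n\ge7$}
We have $|(N,Z)|\lesssim1$ by \eqref{Nbound}. The identity \eqref{flux} at the radius $z^{1/4}$ and Lemma \ref{tail} give
$$|a_t|\lesssim\la^{2\sigma}z^{-\sigma/4}(1+\sqrt z\,g)$$
for $\la^4\le z\le1$. The same bound holds for $z\le\la^4$ by \eqref{etrap}. Moreover $|\pa_z^j(Z,K_z)|\lesssim z^{-1-j-\sigma/2}$ by \eqref{Zfourier}. So Lemma \ref{memory} applies with $\omega=\frac{2\sigma}{2-\sigma}-$ and $\omega'=\frac{3\sigma}4<\omega$, and $\tau^\omega R^{-4\omega'}\lesssim\la^{\sigma/2-}$. The last term of \eqref{duhamel} is negligible, and \eqref{volterra} follows from \eqref{inner} and \eqref{dataterm}.

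\step5{The source $a_tZ$ for $n\le6$}
By \eqref{Zfourier} and \eqref{etrap},
$$|\pa_z^j\,a_t(Z-G,K_z)|\lesssim\la^{\ga-\nu}z^{-j-(n-\nu)/4}.$$
Here $\ga=2-\sigma$, so Lemma \ref{memory} applies with $\omega=1-$ and $\omega'=\frac{n-4-\nu}4$. We have $\omega-\omega'>q$ and $\tau^\omega R^{-4\omega'}\lesssim\la^{2-}R^{-\ga}$. Up to a negligible term, the last integral in \eqref{duhamel} is therefore
$$c_1\int_0^ta_t(s)(t-s+R^4)^{q-1}ds.$$
This proves \eqref{volterra} for $n=6$. For $n\le5$, removing $R^4$ from the kernel costs $O(R^{4q}\sup_{[0,t]}|a_t|)=O(\la^{\sigma-})$, which is negligible. Together with Step 1 and \eqref{dataterm}, this gives \eqref{abel}.
\end{proof}

\subsection{The law for the scaling parameter}

\begin{proposition}[Integration of the modulation equation]\label{law}
There is $c_n>0$ such that the following holds. If $n\ne6$, then for a constant $P=c_n\eta+o(1)$,
\begin{equation}\label{law1}
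\la(t)^{2-\sigma}=\la(t_*)^{2-\sigma}+P\,(t_*-t)+O(\tau\ell^{-1}).
\end{equation}
If $n=6$, then for a function $P(t)=(c_n\eta+o(1))\ell_0$ which has a limit as $t\to t_*$,
\begin{equation}\label{law2}
\la(t)^2=\la(t_*)^2+\int_t^{t_*}\frac{P(s)}{\ell(s)^2}ds+O(\ell_0\tau\ell^{-5/2}).
\end{equation}
In all cases $\tau\ell^{-3}\le\la^{2-\sigma}\le\tau\ell^3$, and
\begin{equation}\label{cubic}
\int_0^{t_*}\alpha^2(b+b^{\ga-\nu})\,dt\le C\sqrt B+o(1).
\end{equation}
\end{proposition}

\begin{proof}
\step1{The Abel equation, $n\le5$}
Write the function in \eqref{abel} as $e_*+e(t)$, with $|e_*|\lesssim T_*^{q+\kappa}$ and $|e|\lesssim\tau^{q+\kappa}$. Abel's inversion formula gives
$$\frac\pi{\sin\pi q}\big(a(t)-a(0)+\eta t\big)=\frac{e_*t^{1-q}}{1-q}+\int_0^t\frac{e(s)}{(t-s)^q}ds.$$
We expand the right hand side at $T_*$, using
\begin{gather*}
t^{1-q}=T_*^{1-q}-(1-q)T_*^{-q}\tau+O(T_*^{-1-q}\tau^2),\\
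(t-s)^{-q}=\tau(s)^{-q}+q\tau(t)\tau(s)^{-1-q}+O\big(\tau(t)^2\tau(s)^{-2-q}\big)\quad\text{for }\tau(s)\ge2\tau(t).
\end{gather*}
The region $\tau(s)\le2\tau(t)$ contributes $O(\tau^{1+\kappa})$ to the integral. It contributes the same amount to the integrals over $[0,t_*]$ of $e$ against the two main terms of the kernel. Hence the right hand side equals $A_0+A_1\tau+O(\tau^{1+\kappa})$, for constants $A_0$ and $A_1=O(T_*^\kappa)$. Subtracting the value at $t_*$ gives \eqref{law1}, because $a=c_0\la^{2-\sigma}$.

The first identity in \eqref{flux} at the radius $\tau^{1/4}$, with Lemma \ref{tail}, also gives $|a_t|\lesssim\tau^{-\sigma/4}(1+\sqrt\tau g)$. Consequently
\begin{equation}\label{alpha2}
\alpha^2\lesssim\tau^{-2-q-}(1+\tau g^2).
\end{equation}

\step2{The local equation, $n\ge7$}
The quantity $\la^{-2\sigma}a_t$ is a positive multiple of $(\la^{2-\sigma})_t$. By Lemma \ref{tail} and \eqref{volterra},
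$$(\la^{2-\sigma})_t=c_ny_*+O(\tau^\kappa+\tau^{1/2}\ell^{-3}g).$$
This gives \eqref{alpha2} and, by Cauchy--Schwarz, \eqref{law1}.

\step3{Conclusion for $n\ne6$}
Since $\tau=\la(t_*)^{2-\sigma}+t_*-t$, the law \eqref{law1} implies $\la^{2-\sigma}\approx\tau$. Next,
$$b+b^{\ga-\nu}\lesssim\tau^{1+q+\kappa}.$$
Indeed, $\min\{2/\ga,2\}>2-\ga/2=1+q$ for $n\le5$, and $2/(2-\sigma)>1$ for $n\ge7$. By \eqref{alpha2}, the integral in \eqref{cubic} is $O(T_*^\kappa)=o(1)$.

\step4{The logarithmic equation, $n=6$}
By Lemma \ref{tail} and \eqref{boot}, $m=c_1\ell+O(\log\ell)$. Define
$$X(t)=y_*-c_1\int_0^t\frac{a_t(s)}{\tau(s)}ds,\qquad w=a_t-\frac X{c_1\ell}.$$
Since $\ell_t=1/\tau$, these definitions give
\begin{equation}\label{lX}
(\ell X)_t=-c_1\frac{\ell w}\tau.
\end{equation}
The equation \eqref{volterra} becomes
\begin{equation}\label{weq}
c_1\ell w=-c_1\int_0^tJ(t,s)a_t(s)\,ds+O\big(|a_t|\log\ell+\tau^\kappa+\tau^{1/2}\ell^{-3}g\big),
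\end{equation}
where
$$J(t,s)=\frac1{t-s+R(t)^4}-\frac1{t-s+\tau(t)}.$$

Fix $t_1<t_*$ and let $\bar X=1+\sup_{[0,t_1]}\ell|X|$. Cut $[0,t_1]$ into the blocks $I_j=\{j\le\ell<j+1\}$, where $j>\ell_0-1$, and set $|v|_j^2=\int_{I_j}v^2\,dt/\tau$. Let $t\in I_j$.
\begin{itemize}
\item If $s\in I_{j-1}\cup I_j$, then $0\le J\lesssim(t-s+e^{-j}j^{-44})^{-1}$. By Young's inequality, this part of $J$ has norm $O(\log j)$.
\item If $s\in I_i$ with $i\le j-2$, then $J\le\tau(t)(t-s)^{-2}\lesssim e^{2i-j}$. This part has norm $O(e^{i-j})$.
\end{itemize}
Thus \eqref{weq} yields
$$|w|_j\lesssim\frac{\log j}j\sum_{i\le j}e^{i-j}|a_t|_i+j^{-3},\qquad|a_t|_i\lesssim\bar Xi^{-2}+|w|_i.$$
The finite number $\bar w=\sup_jj^{5/2}|w|_j$ therefore satisfies $\bar w\le o(1)(\bar X+\bar w)$, so that
$$|w|_j\le\bar Xj^{-5/2}.$$

By \eqref{lX}, the total variation of $\ell X$ on $[0,t_1]$ is $O(\bar X\ell_0^{-1/2})$. As $X(0)=y_*$, we conclude that $\bar X\le\ell_0$ and $\ell X=-(\eta+o(1))\ell_0$, uniformly in $t_1$, and that $\ell X$ has a limit at $t_*$. Integrating $a_t=\ell X/(c_1\ell^2)+w$ gives \eqref{law2} with $P=-\ell X/(c_0c_1)$.

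The integral of $\ell^{-2}$ over the first half of $[t,t_*]$ is at least $c(t_*-t)\ell(t)^{-2}$. So \eqref{law2} implies
$$c\eta\ell_0\,\tau\ell^{-2}\le\la^2\le C\tau.$$
Finally $|a_t|_j\le C\eta\ell_0j^{-2}$ and $b^{\ga-\nu}\le b\le\sqrt B\la^2$. The integral in \eqref{cubic} is thus at most
$$C\sqrt B\int_0^{t_*}\frac{a_t^2}{\la^2}dt\le C\sqrt B\sum_{j>\ell_0-1}\frac{\eta\ell_0}{j^2}\le C\sqrt B.\qedhere$$
\end{proof}

\section{Description of the singularity formation}

\subsection{Closing the bootstrap}\label{secclose}

\begin{proof}[Proof of Proposition \ref{bootstrap}]
\step1{Energy bound}
We have $E(W_\la+\e)=E(W)+\frac12(H_\la\e,\e)+O(\|\nabla\e\|^{\min(3,p+1)})$. The decay of the energy, \eqref{coerc} and \eqref{e0} give
$$\|\nabla\e\|^2\le C\big(\|\nabla\e(0)\|^2+\la^4\zeta^2\big)\le C\eta^2+o(1),$$
with $C=C(n)$. This is less than $\eta/4$ for $\eta$ small.

\step2{Control of $\D$ and $\la$}
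By \eqref{unstable} and $|\zeta|\le1$, we have $|\beta|\le e_0+o(1)$. We integrate \eqref{mono} and use $\D(0)\le C$, $T_*=o(1)$ and \eqref{cubic}. The result is
$$\D+\int_0^tg^2\le C(1+\sqrt B)+o(1),$$
which is less than $B/2$ for $B$ large. The improved bounds on $\la$ are part of Proposition \ref{law}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\step1{Choice of the unstable parameter}
For each $s_1\in I$, the solution is trapped up to $t_*=0$. The conditions \eqref{boot} depend continuously on $t_*$. By Proposition \ref{bootstrap}, the solution is therefore trapped up to every $t_*<T$ such that $|\zeta|\le1$ on $[0,t_*]$. On such an interval, \eqref{unstable} gives
$$\la^4\zeta_t=e_0\zeta+o(1).$$
So if $|\zeta|$ reaches $1$, then at the first such time $\zeta$ leaves $[-1,1]$ transversally.

By continuous dependence, the sets of $s_1$ for which $\zeta$ exits through $1$ and through $-1$ are open in $I$. They are disjoint, and each contains an endpoint of $I$. Hence some $s_1\in I$ lies in neither set. The corresponding solution is trapped up to every $t_*<T$.

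\step2{Blow up and sharp rate}
Since $t_*\le T_*\le\frac1{10}$, we have $T<\infty$. Lemma \ref{cauchy}(iii) gives $\la(t)^4\lesssim T-t$, so $\la(t)\to0$. Letting $t_*\to T$ in \eqref{boot}, we see that the solution is trapped with $t_*=T_*=T$. Proposition \ref{law} then gives, as $t\to T$,
$$\la^{2-\sigma}\sim P\,(T-t)\ \text{ if }n\ne6,\qquad\la^2\sim P(T)\frac{T-t}{|\log(T-t)|^2}\ \text{ if }n=6,$$
with positive constants. This is \eqref{rates}.

\step3{The profile}
The bound $\int_0^T\|\nabla\pa_t\e\|^2\le B$ shows that $\e$ is $\frac12$-H\"older continuous with values in $\dot H^1$. This proves (i).

By \eqref{rough}, $(\la^4)_t=O(b)\to0$. So every $t$ near $T$ can be written as $t_0+c\la(t_0)^4$, with $c$ as in Lemma \ref{cauchy}(iii) and $\la(t_0)\approx\la(t)$. That lemma gives $\|u(t)\|_{L^\infty}\lesssim\la(t)^{-\ga}$. The reverse inequality follows from $\|u\|_{L^{p+1}(r\le\la)}\gtrsim1$. This proves (iii).

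Finally $\|\nabla(u_0-W_{\la_0})\|\le C\eta$, and $\eta$ is arbitrarily small. Rescaling the solution by $1/\la_0$ puts its data in the prescribed neighbourhood of $W$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Assume that $u(t)-W_{\la(t)}\to u^*$ in $\dot H^1$ and $\la(t)\to0$.

\step1{Smallness of $b$}
We have $\la^{-2}(u-W_\la,\varphi_\la)\to0$. By the implicit function theorem, we may multiply $\la$ by a factor tending to $1$ so that it is $\mathcal C^1$ and \eqref{decomp} holds for $t$ near $T$. Since $\e\to u^*$ in $\dot H^1$ and $r^\ga u^*\to0$ as $r\to0$, the bound \eqref{small} holds for $t$ near $T$ after a fixed rescaling. The energy is bounded, so $\int_0^T\D<\infty$. By Lemma \ref{cauchy}(ii), $\D$ is finite for $t>0$, and Section \ref{secflow} applies.

We have $|f'(u)|\lesssim\delta'r^{-2}+\la^{-2}$. Hardy's inequality and $\|v\|^2\le\|v\|_{-1}\|\nabla v\|$ turn \eqref{Dt} into $\D_t\lesssim\la^{-4}\D$. By \eqref{rough}, $\la$ is comparable to $\la(t)$ on $[t-c\la(t)^4,t]$ for $c$ small. Hence
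$$b(t)^2\lesssim\int_{t-c\la(t)^4}^t\D\to0\qquad\text{as }t\to T.$$

\step2{An improved modulation bound}
We claim that
\begin{equation}\label{alphahigh}
|\alpha|\lesssim\D+g\sqrt{|\log b|}.
\end{equation}
Let $A=|\alpha|+g+\D$. Then $|\Delta\mu|=|\pa_tu|\lesssim Ar^{-\ga}$, and since $\ga>2$ this gives $|\mu|\lesssim Ar^{2-\ga}$. We also have $|\mu|\lesssim\sqrt\D\,r^{-\ga}$. Fix $\vartheta\in(\frac2p-1,1)$. We apply Lemma \ref{pointwise} with $\theta=2$ and with $\theta=2+2\vartheta<4\le\ga$, and obtain
$$|\e|\lesssim r^{-\ga}\,\Theta(r+\la),\qquad\Theta(y)=\sqrt\D\,y^2\min\big\{1,(Ay^2/\sqrt\D)^\vartheta\big\}.$$
Since $\ga\ge4$ and $2p<4<(2+2\vartheta)p$, it follows that
$$\la^{\ga-4}|(N,Z)|\lesssim\la^{\ga-4}\int\frac{|\e|^p\,dx}{(r+\la)^{2\ga}}\lesssim\int_0^\infty\Theta(y)^p\frac{dy}{y^5}\lesssim\D^{p-1}A^{2-p}.$$

We now use \eqref{flux} with $R=\D^{-1/4}=\la b^{-1/2}$. By Lemma \ref{tail}, $m|a_t|\approx\la^{4-\ga}|\alpha|$ and
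$$|\alpha|\lesssim\D^{p-1}A^{2-p}+(\la/R)^{\ga-4}\D+g\sqrt{|\log b|}.$$
Young's inequality gives \eqref{alphahigh}.

\step3{The unstable mode does not dominate}
Insert \eqref{alphahigh} into \eqref{mono}. As $b|\log b|\to0$, we get for $t$ near $T$ and $L\in\{M,2M\}$
\begin{equation}\label{monohigh}
\frac d{dt}(\D-L\beta^2)+\frac c2g^2+\frac{\beta^2}{\la^4}\le C\D^2.
\end{equation}
Suppose that $\mathcal F=2M\beta^2-\D$ is positive at some time close to $T$. While $\mathcal F>0$, we have $C\D^2=Cb^2\D/\la^4\le\beta^2/(2\la^4)$, and hence $\la^4\mathcal F_t\ge\mathcal F/(4M)$. Since $\la^4\alpha\to0$, the function $\la^4\mathcal F$ stays positive and is nondecreasing up to $T$. This contradicts $\la^4|\mathcal F|\lesssim b^2\to0$.

\step4{Conclusion}
By Step 3, $\D-M\beta^2\ge\D/2$ near $T$. Since $\D$ is integrable, Gronwall's lemma and \eqref{monohigh} show that $\D$ is bounded and $g$ is square integrable near $T$. As $b\ge\la^2$, the bound \eqref{alphahigh} becomes
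$$\Big|\frac d{dt}\sqrt{|\log\la|}\Big|\lesssim1+g.$$
The right hand side is integrable up to $T$. This contradicts $\la\to0$. \qed

\appendix

\section{The Cauchy problem}\label{appA}

\begin{lemma}[Local theory]\label{cauchy}
Let $u_0\in\dot H^1\cap L^\infty$.

\noindent{\em (i)} There is a unique maximal mild solution $u\in\mathcal C([0,T),\dot H^1)\cap L^\infty_{loc}([0,T),L^\infty)$. It depends continuously on $u_0$, satisfies the energy identity, and is unbounded if $T<\infty$.

\noindent{\em (ii)} If $\mu(t_0)\in\dot H^1$, then $v=\pa_tu$ lies in $\mathcal C([t_0,T),\dot H^{-1})\cap L^2_{loc}([t_0,T),\dot H^1)$ and solves $\pa_tv=-\Delta(\Delta v+f'(u)v)$, with the corresponding $\dot H^{-1}$ energy identity.

\noindent{\em (iii)} There is $c>0$ such that $\|\nabla(u(t_0)-W_\la)\|\le c$ implies $T>t_0+c\la^4$ and $\|u(t_0+c\la^4)\|_{L^\infty}\lesssim\la^{-\ga}$.
\end{lemma}

\begin{proof}
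(i) Since $\|\Delta K_z\|_{L^1}\lesssim z^{-1/2}$, the equation $u=S_tu_0-\int_0^t\Delta S_{t-s}f(u)\,ds$ is solved by contraction in $L^\infty$. The $\dot H^1$ bound and continuous dependence in $\dot H^1$ follow from Gronwall's lemma and the local H\"older continuity of $f'$. As $\Delta f(u)\in L^\infty_{loc}\dot H^{-1}$, linear theory gives $u\in L^2_{loc}\dot H^3$ and $\pa_tu\in L^2_{loc}\dot H^{-1}$. This justifies the energy identity.

(ii) Here $u(t_0)\in\dot H^3$, so the difference quotients of $u$ in time are bounded in $\dot H^{-1}$ at $t_0$. They solve $\pa_tw+\Delta^2w=-\Delta(Uw)$ with $U$ uniformly bounded on compact time intervals. The $\dot H^{-1}$ energy estimate bounds them in $L^\infty_{loc}\dot H^{-1}\cap L^2_{loc}\dot H^1$, and we pass to the limit. Continuity in time and the energy identity then follow from the linear equation.

(iii) This is Weissler's argument \cite{We}. By scaling and translation, take $\la=1$ and $t_0=0$. Choose $k$ slightly larger than $p+1$, and let $\omega=\frac n4(\frac1{p+1}-\frac1k)$. We have
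$$\|\Delta S_zf(u)\|_{L^k}\lesssim z^{-\frac12-\frac{p+1}{2k}}\|u\|_{L^k}^p.$$
Hence $A(t)=\sup_{s\le t}s^\omega\|u(s)\|_{L^k}$ satisfies $A\lesssim c+t^\omega+A^p$, and it stays small for $t\le2c$ if $c$ is small. As $L^k$ is subcritical, finitely many applications of the smoothing estimate give the $L^\infty$ bound, and (i) gives the lower bound on $T$.
\end{proof}

\section{Coercivity and pointwise bounds}\label{appB}

\begin{proof}[Proof of Lemma \ref{linear}]
By scaling we may take $\la=1$.

\step1{The unstable mode}
Minimize $(Hv,v)$ over radial $v\in\dot H^1\cap\dot H^{-1}$ with $\|v\|_{-1}\le1$. The infimum $-e_0$ is finite because $\|v\|^2\le\|v\|_{-1}\|\nabla v\|$. It is negative because $(HW,W)<0$ and $\mathcal C_c^\infty$ is dense in $\dot H^1$. It is attained at some $v_0$, since the potential term is weakly continuous.

Let $\psi=(-\Delta)^{-1}v_0$. Then $Hv_0=-e_0\psi$, which gives $H\Delta\psi=e_0\psi$, $(\psi,\Lambda W)=0$ and $\psi\in\dot H^{-1}\cap\dot H^3$. The equation reads $(\Delta^2+e_0)\psi=-f'(W)\Delta\psi$. The kernel of $(\Delta^2+e_0)^{-1}$ decays exponentially and $f'(W)$ vanishes at infinity, so $\psi$ and its derivatives decay exponentially.

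\step2{Coercivity}
The hyperplane $\{(v,\psi)=0\}$ is the $H$-orthogonal complement of the negative direction $v_0$. Since the index is one, $H$ is nonnegative there, and it vanishes only on $\RR\Lambda W$.

If \eqref{coerc} failed, a sequence normalized in $\dot H^1$ would have a weak limit $v$ with $(Hv,v)\le0$ and $(v,\psi)=(v,\varphi)=0$. The weak continuity of the potential term gives $v\neq0$. Then $v$ is a nonzero multiple of $\Lambda W$, contradicting $(\Lambda W,\varphi)\ne0$.

\step3{Pointwise bound}
Let $\Gamma$ be a second radial solution of $H\Gamma=0$ on $r>0$, normalized by $r^{n-1}(\Gamma'\Lambda W-\Gamma(\Lambda W)')=1$. It is comparable to $r^{2-n}$ in size at the origin and bounded at infinity. With $k=Hv$,
$$v=c\Lambda W-\Gamma\int_0^rk\,\Lambda W\,y^{n-1}dy+\Lambda W\int_1^rk\,\Gamma\,y^{n-1}dy.$$
There is no further multiple of $\Gamma$, because $v$ and the two integral terms are $O(r^{-\ga})$ near the origin.

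For $r\ge1$ the last term is $O(r^{\theta-\ga})$, and so is the middle term when $\theta>\ga$. When $\theta<\ga$, the function $k\Lambda W$ is integrable and $(k,\Lambda W)=0$. We may then replace $\int_0^r$ by $-\int_r^\infty$, which gives the same bound. Finally, $(v,\varphi)=0$ gives $|c|\lesssim1$.
\end{proof}

\end{document}
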